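\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}

\title{Salem numbers and primitive automorphisms of threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an automorphism of a smooth rationally connected threefold preserves a fibration if its first dynamical degree is a Salem number of degree at least six. The same holds for every smooth projective threefold which is not birational to a Calabi--Yau threefold, and for the remaining ones it follows from generalised abundance. In these cases, this answers a question of Oguiso and Truong.
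\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be an automorphism of a smooth complex projective threefold $X$. Its {\em first dynamical degree} $\lambda_1(f)$ is the spectral radius of $f^*$ on the N\'eron--Severi space, and $f$ has positive entropy if and only if $\lambda_1(f)>1$. One says that $f$ is {\em imprimitive} if there are a dominant rational map $\pi\colon X\dashrightarrow B$ to a curve or a surface and a birational self-map $g$ of $B$ with $\pi\circ f=g\circ\pi$. Otherwise $f$ is {\em primitive} \cite{Zha09}.

Primitive automorphisms of positive entropy are hard to find (see \cite{Ogu14} for a survey). On rational threefolds, the basic examples live on the Ueno--Campana threefold $X_4$ and on its analogue $X_6$, which are resolutions of cyclic quotients of abelian threefolds \cite{OT15,COT14,CT15}. Bisi, Cascini and Tasin \cite{BCT16} used the cubic form to show that neither of them is a smooth blow-up. Lesieutre \cite{Les18} proved that no iterated smooth blow-up of $\mathbb P^3$ carries a primitive automorphism of positive entropy. His argument follows the minimal model program as long as the threefold stays smooth, and he shows that it breaks down at flips, which need not be equivariant.

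Rational surfaces, on the other hand, have many automorphisms of positive entropy which are unrelated to tori \cite{McM07}. Their dynamical degrees are {\em Salem numbers}: real algebraic integers $\lambda>1$ which are conjugate to $\lambda^{-1}$ and whose other conjugates, if any, have modulus one. The degree of a Salem number is even, and every positive even integer occurs. It is natural to ask whether threefolds have primitive automorphisms of this kind. The following is the case of biregular maps of a question of Oguiso and Truong \cite[Question 2(ii)]{OT14}.

\begin{question}\label{q_salem}
Let $f$ be an automorphism of a smooth projective threefold such that $\lambda_1(f)$ is a Salem number. Is $f$ imprimitive?
\end{question}

The answer is positive for tori \cite{OT14} and, by Lesieutre's theorem, for smooth blow-ups of $\mathbb P^3$. It is negative for pseudo-automorphisms of rational threefolds, by the examples of Bedford, Cantat and Kim \cite{BCK14}.

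\medskip

By a {\em Calabi--Yau threefold} we mean a terminal projective threefold $Y$ with $K_Y\sim 0$ and $h^1(\OO_Y)=h^2(\OO_Y)=0$. We prove:

\begin{theorem}\label{main}
Let $X$ be a smooth projective threefold which is not birational to a Calabi--Yau threefold, for instance a rationally connected threefold. Let $f$ be an automorphism of $X$ such that $\lambda_1(f)$ is a Salem number of degree at least six.

Then $f$ is imprimitive.
\end{theorem}

In particular, Lehmer's number is not the dynamical degree of a primitive automorphism of a smooth rational threefold, and only finitely many Salem numbers below a given bound can be. Theorem \ref{main} follows from Meyer's theorem on rational quadratic forms and the next statement, which holds in every degree.

\begin{theorem}\label{precise}
Let $X$ be as in Theorem \ref{main} and let $H$ be an ample divisor on $X$. Let $f$ be a primitive automorphism of $X$ such that $\lambda_1(f)$ is a Salem number of degree $d$, with minimal polynomial $\varphi$. Consider the quadratic form $q(v)=v^2\cdot H$ on
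$$V=\ker \varphi(f^*)\subseteq N^1(X).$$

Then $\dim V=d$, the form $q$ has signature $(1,d-1)$, and
\begin{enumerate}
\item if $v\in V$ and $q(v)\ge 0$, then $v$ or $-v$ is nef;
\item $q$ does not vanish at any non-zero rational point of $V$.
\end{enumerate}
\end{theorem}

The Calabi--Yau case depends on the generalised abundance conjecture of Lazi\'c and Peternell \cite{LP20}, in the following form:
\begin{enumerate}
\item[(GA)] If $Y$ is a terminal projective threefold with $K_Y$ pseudo-effective, and $M$ is a nef $\Q$-Cartier $\Q$-divisor such that $K_Y+M$ is nef, then $K_Y+M$ is numerically equivalent to a semiample $\Q$-divisor.
\end{enumerate}
A proof of the conjecture is announced in the recent preprint \cite{OAI26}. We use (GA) only for the following result.

\begin{theorem}\label{cy}
If {\rm (GA)} holds, then Theorems \ref{main} and \ref{precise} hold for every smooth projective threefold.
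\end{theorem}

We do not settle Question \ref{q_salem} for Salem numbers of degree two or four (see Remark \ref{left}).

\medskip

The main point of the proof is that the minimal model program need not be equivariant. We first show that the nef cone of $V$ is round, because a curve cutting a wall in it would produce a big class in $V$. A rational zero of $q$ then gives a nef divisor $L$ with $L^2\equiv 0$, and we run a minimal model program which is trivial on $L$, ignoring $f$. It ends with an elliptic fibration. The translates of this fibration by the powers of $f$ generate the invariant fibration.

Meyer's theorem is the classical tool for finding elliptic fibrations on K3 surfaces, and Wilson \cite{Wil89} used rational zeros of the cubic form in a similar way on Calabi--Yau threefolds. The other ideas that we borrow are credited where they appear.

\section{Preliminary results}

We work over $\C$ and follow \cite{KM98} for the minimal model program. We denote by $N^1(X)$ and $N_1(X)$ the real vector spaces of numerical classes of divisors and of curves, and we regard the product of two divisor classes on a threefold as an element of $N_1(X)$. A subvariety is {\em $v$-trivial} if the class $v$ has degree zero on all its curves. It is {\em $V$-trivial}, for a subspace $V\subseteq N^1(X)$, if it is $v$-trivial for all $v\in V$.

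By the Hodge index theorem, if $H$ is ample on a projective threefold, then the form $x\cdot y\cdot H$ has signature $(1,\rho-1)$. In particular, if $x^2\cdot H\ge 0$, $y^2\cdot H\ge 0$ and $x\cdot y\cdot H=0$, then $x$ and $y$ are linearly dependent. We also recall that a non-zero product of two nef classes is non-negative on effective divisors and positive on big classes.

No automorphism appears in this section.

\begin{lemma}\label{morse}
Let $X$ be a smooth projective threefold and let $v,w\in N^1(X)$. Assume that $v$ is nef, $v^3=0$ and $w\cdot v^2>0$.

Then $w+tv$ is big for $t\gg 0$.
\end{lemma}
\begin{proof}
Write $w=A_1-A_2$ with $A_1$ and $A_2$ ample. Then
$$(tv+A_1)^3-3(tv+A_1)^2\cdot A_2=3t^2\,w\cdot v^2+O(t)$$
is positive for $t\gg0$, and we apply Siu's criterion \cite[Theorem 2.2.15]{Laz04}, which extends to real classes by continuity of the volume.
\end{proof}

The next observation is standard; see \cite{Kur13} for much more general statements.

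\begin{lemma}\label{vanishing}
Let $Y$ be a projective threefold, let $S\subseteq Y$ be an effective ample Cartier divisor and let $\F$ be a torsion-free coherent sheaf on $Y$. Assume that $H^1(S,\F(mS)|_S)=0$ for all $m\ge 1$.

Then $h^0(Y,\F)\ge \chi(Y,\F)$.
\end{lemma}
\begin{proof}
The maps $H^2(\F((m-1)S))\to H^2(\F(mS))$ are injective for $m\ge1$. By Serre vanishing, $H^2(Y,\F)=0$.
\end{proof}

\begin{lemma}\label{surface}
Let $X$ be a smooth projective threefold, let $v$ be a nef class with $v^2\neq 0$, and let $H=3H_0$ with $H_0$ very ample.

Then there are a smooth surface $S\in |H|$ and a $\Q$-divisor $N\ge 0$ on $X$, with $v$-trivial components, such that $(v-N)|_S$ is ample.
\end{lemma}
\begin{proof}
Let $P_1,\dots,P_r$ be distinct $v$-trivial prime divisors and let $S\in|H|$ be general. The curves $P_i\cap S$ are irreducible, distinct and orthogonal to the nef and big class $v|_S$. Hence their intersection matrix is negative definite, and $r\le\rho(X)$. We may therefore assume that $P_1,\dots,P_r$ are all the $v$-trivial prime divisors.

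We claim that if $S$ is very general, then every irreducible curve $\Gamma\subseteq S$ with $v\cdot\Gamma=0$ is one of the $P_i\cap S$. Since the Hilbert scheme has countably many components, $(\Gamma,S)$ belongs to an irreducible family of such pairs which dominates $|H|$. A curve imposes at least four conditions on $|H|$, so the curves $\Gamma$ which occur form a family of dimension at least four.

Suppose that these curves cover $X$. Then a one-parameter subfamily passes through a general point $x\in X$. Let $\Sigma\to X$ be a smooth projective model of its total space. The pull-back of $v$ has degree zero on a fibre $F$ of the family and on a horizontal curve $R\subseteq \Sigma$ which is mapped to $x$. As $(R+nF)^2>0$ for $n\gg 0$, this nef class is zero by the Hodge index theorem. Thus $x$ lies on a $v$-trivial prime divisor, which is absurd. So the curves sweep out a surface $P$. By Bertini's theorem $\Gamma=P\cap S$, hence $v\cdot H\cdot P=0$. The Hodge index theorem on a resolution of $P$ shows that $P$ is $v$-trivial, and the claim follows.

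By negative definiteness, there is a $\Q$-divisor $N_0\ge 0$ supported on the $P_i$ which has negative degree on every $P_i\cap S$. Write $v|_S\equiv A+E$ with $A$ ample and $E$ effective. For a small rational $\varepsilon>0$, the class $(v-\varepsilon N_0)|_S$ has positive square. It is positive on the components of $E$ by the claim, and on the other curves because $A-\varepsilon N_0|_S$ is ample. Hence it is ample \cite[Theorem 2.3.18]{Laz04}.
\end{proof}

The following is the first of our two main tools. As in \cite{dFKL07}, the proof uses the infinitesimal neighbourhoods of a negative curve.

\begin{proposition}\label{open}
Let $X$ be a smooth projective threefold and let $V\subseteq N^1(X)$ be a subspace, defined over $\Q$, on which the cubic form vanishes identically. Let $v\in V$ be a nef class with $v^2\ne 0$, and assume that every $v$-trivial prime divisor is $V$-trivial.

Then every class of $V$ sufficiently close to $v$ is nef.
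\end{proposition}
\begin{proof}
Take $H$ and $N$ as in Lemma \ref{surface}. It is enough to consider a rational class $w\in V$ close to $v$. Then $(w-N)|_S$ is ample for one smooth $S\in|H|$, hence for a general one.

Suppose that $w\cdot C<0$ for an irreducible curve $C$. The components of $N$ are $V$-trivial, so they do not contain $C$. A general $S\in|H|$ therefore meets $C$ transversally, at smooth points of $C$ outside the support of $N$. Let $\sigma\colon S'\to S$ be the blow-up of these points, with exceptional divisor $e$. For $s\geq 0$ small, the class $\sigma^*(w-N)|_S-se$ is nef and big. Then
\begin{equation}\label{e_nef}
\sigma^*w|_S-se\quad\text{is nef and big}
\end{equation}
as well, because it has degree zero on the components of $\sigma^*N|_S$.

Fix a small rational number $c>0$. For $k$ large and divisible, put $j=ck$, choose a divisor in the class $kw$, and let
$$\F=\mathcal I_C^{\,j}\otimes\OO_X(K_X+kw).$$
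For $m\ge 1$, the sheaf $\F(mS)|_S$ is the direct image of the line bundle
$$K_{S'}+\sigma^*\big(kw+(m-1)H\big)|_S-(j+1)e.$$
By \eqref{e_nef} and Kawamata--Viehweg vanishing, its first cohomology is zero. Lemma \ref{vanishing} gives
$$h^0(X,K_X+kw)\ge h^0(X,\F)\ge\chi(X,\F).$$
The sheaf $\OO_X/\mathcal I_C^{\,j}$ has length $j(j+1)/2$ at the generic point of $C$, so
$$\chi(\F)=\chi(K_X+kw)-\frac{j(j+1)}2\,(K_X+kw)\cdot C-\chi(\OO_X/\mathcal I_C^{\,j}).$$
The first term is $O(k^2)$, since $w^3=0$. For $j\gg0$, the last term is a polynomial in $j$ of degree at most three which depends only on $C$, as one sees on the blow-up of $C$. Thus there is a constant $b$, independent of $c$ and $k$, such that
$$\chi(\F)\ge c^2\Big(\frac{|w\cdot C|}{2}-bc\Big)k^3+O(k^2).$$
Taking $c$ small enough, we find that $w$ is big. This contradicts $w\cdot v^2=0$.
\end{proof}

Our second tool describes certain nef divisors of numerical dimension one. The minimal model program in Step 1 is the one commonly used for generalised abundance (cf. \cite{LP20,LMPTX23}), and the first half of Step 4 adapts Miyaoka's proof of non-vanishing in numerical dimension two \cite{Miy87}. We say that a divisor is {\em numerically effective} if it is numerically equivalent to an $\R$-divisor $E\ge 0$.

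\begin{proposition}\label{elliptic}
Let $X$ be a smooth projective threefold with $\chi(\OO_X)>0$. Let $L$ be a nef divisor which is not numerically effective, and assume that
$$L^2\equiv 0,\qquad K_X^2\cdot L=c_2(X)\cdot L=0.$$

Then there is a dominant rational map $\pi\colon X\dashrightarrow B$ to a surface, with irreducible general fibre $C$ and saturated relative tangent sheaf $T_\pi\subseteq T_X$, such that
\begin{enumerate}
\item $K_X\cdot L\equiv aC$ for some $a>0$;
\item $c_1(T_\pi)\cdot L\cdot D\ge 0$ for every nef class $D$ on $X$.
\end{enumerate}
\end{proposition}
\begin{proof}
Note that $L\not\equiv0$, and that $\chi(X,kL)=\chi(\OO_X)$ for all $k$ by Riemann--Roch.

\smallskip
{\em Step 1: the minimal model program.}
We run a $(K_X+7L)$-minimal model program. Every $(K_X+7L)$-negative extremal ray is $K_X$-negative, so it is spanned by a curve $\Gamma$ with $-K_X\cdot \Gamma\le 6$. As $L$ is nef and Cartier, $L\cdot\Gamma=0$. By the cone theorem \cite[Theorem 3.7]{KM98}, $L$ descends to a nef Cartier divisor on the target of the contraction, and the same argument applies at the next step. All the steps are steps of a $K_X$-minimal model program, so they exist and terminate.

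We obtain a birational contraction $X\dashrightarrow Y$ onto a $\Q$-factorial terminal threefold; in particular, $Y$ has isolated rational singularities. Let $\alpha\colon W\to X$ and $\beta\colon W\to Y$ be any common resolution. There is a nef Cartier divisor on $Y$ with the same pull-back to $W$ as $L$, and we denote all three divisors by $L$. Thus $L^2\equiv0$ on $Y$, the divisor $L$ is not numerically effective on $Y$ or on $W$, and
\begin{equation}\label{e_chi}
\chi(Y,kL)=\chi(\OO_X)\qquad\text{for all }k.
\end{equation}

Suppose that the program ends with a Mori fibre space $Y\to Z$. Then $L$ is the pull-back of a nef Cartier divisor $L_Z\not\equiv 0$. The higher direct images of $\OO_Y$ vanish, so $\chi(Z,kL_Z)>0$. Since $\dim Z\le 2$ and $H^2(Z,kL_Z)=0$ for $k\gg0$, a multiple of $L$ has a section, a contradiction. Therefore $K_Y+7L$ is nef.

\smallskip
{\em Step 2: Chern numbers.}
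The divisor $K_W+7L$ is pseudo-effective. Let $A$ be ample on $W$, let $\varepsilon>0$ be rational, and choose a log smooth klt pair $(W,\Delta)$ with $\Delta\sim_\Q 7L+\varepsilon A$. By a theorem of Campana and P\u aun \cite[Theorem 1.3]{CP19}, every quotient of the orbifold cotangent bundle of $(W,\Delta)$ has non-negative degree on the pull-back of every movable curve class. On an adapted cover, this bundle contains the pull-back of $\Omega_W$, and the two determinants differ by the pull-back of $\Delta$. Hence $c_1(\mathcal Q)+\Delta$ is non-negative on movable classes for every torsion-free quotient $\mathcal Q\ne0$ of $\Omega_W$. Letting $\varepsilon$ tend to zero, we see that the sheaf $\Omega_Y^{**}(7L)$ is generically nef. Its determinant $K_Y+21L$ is nef.

Miyaoka's inequality \cite[Theorem 6.1]{Miy87} states that, on a threefold with isolated normal singularities, the second Chern class of a generically nef sheaf with nef determinant is non-negative on nef divisors. As $L^2\equiv 0$, this reads
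\begin{equation}\label{e_miyaoka}
\big(c_2(Y)+14K_Y\cdot L\big)\cdot N\ge 0\qquad\text{for every nef divisor $N$ on $Y$}.
\end{equation}
In particular $c_2(Y)\cdot L\ge0$. We also have $K_Y^2\cdot L=(K_Y+7L)^2\cdot L\ge 0$, whereas $(K_Y^2+c_2(Y))\cdot L=0$ by \eqref{e_chi} and Riemann--Roch. Hence
\begin{equation}\label{e_zero}
K_Y^2\cdot L=c_2(Y)\cdot L=0.
\end{equation}
For $t\ge 7$, the nef divisor $K_Y+tL$ satisfies $(K_Y+tL)^2\cdot L=0$, so it is not big. Computing its cube, and applying \eqref{e_miyaoka} to it, we get
\begin{equation}\label{e_cube}
K_Y^3=0,\qquad K_Y\cdot c_2(Y)\ge 0.
\end{equation}

Write $\alpha^*K_X=\beta^*K_Y+G$. The divisor $G$ is effective and $\beta$-exceptional, and its support contains every divisor contracted by $X\dashrightarrow Y$. We have
$$G^2\cdot L=K_X^2\cdot L-K_Y^2\cdot L=0.$$
Cutting with a general hyperplane section of $Y$ and using negative definiteness, we see that $\beta_*(G^2)=-\sum a_Z Z$. Here $Z$ runs over the curves which are images of components of $G$, and every $a_Z$ is positive. Thus $L\cdot Z=0$ for all these curves, and
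\begin{equation}\label{e_G}
\text{every component of $G$ is $L$-trivial.}
\end{equation}

\smallskip
{\em Step 3: the numerical dimension.}
Suppose that $K_Y\cdot L\equiv 0$. Applying the Hodge index theorem to $K_Y+7L$ and $L$, we get $K_Y\equiv cL$ for some $c$. If $c>0$, then $K_Y$ is nef and $L$ is numerically effective, by non-vanishing for minimal threefolds \cite{Miy88}. If $c\le 0$, we use \cite[Theorem E]{LMPTX23}: on a projective klt variety with nef anticanonical divisor and $\chi(\OO)\ne0$, every nef Cartier divisor of numerical dimension one is numerically effective. Both cases are impossible.

So $K_Y\cdot L\equiv(K_Y+7L)\cdot L$ is a non-zero product of nef classes. It follows that $K_Y+tL$ has numerical dimension two for every $t>7$.

\smallskip
{\em Step 4: the fibration.}
Choose $r\ge 2$ such that $rK_Y$ is Cartier, and put $M=r(K_Y+8L)$. Let $S$ be a general very ample divisor on $Y$; it is smooth and misses the singular points. For $k\ge 0$, the restriction of $M+kL-K_Y$ to $S$ is nef and big by Step 3. By Kawamata--Viehweg vanishing on $S$, Lemma \ref{vanishing} applies to $M+kL$. Using Riemann--Roch, \eqref{e_zero} and \eqref{e_cube}, we obtain
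$$h^0(Y,M+kL)\ge\chi(Y,M+kL)=\frac r{12}\,K_Y\cdot c_2(Y)+\chi(\OO_X)>0$$
for all $k\ge 0$. In particular, the Iitaka dimension $\kappa$ of $K_Y+tL$ is non-negative and does not depend on the rational number $t>8$.

Suppose that $\kappa\le 1$. We may assume that the Iitaka fibration of $M+L$ is a morphism from $W$ to a curve or a point. Let $N_k$ be the pull-back to $W$ of a member of $|M+kL|$, and write $N_k=N_k^h+N_k^v$ for its horizontal and vertical parts. For $k\ge 1$, the divisors $N_k+(k-1)N_0$ and $kN_1$ both come from $|k(M+L)|$, so their difference is vertical. Thus
$$N_k^h=N_0^h+kE,\qquad\text{where } E=N_1^h-N_0^h.$$
Since $N_k^h\ge0$ for all $k$, we have $E\ge 0$. Moreover
$$L-E\equiv\tfrac1k N_k^v-\tfrac1kN_0^v ,$$
so $L-E$ lies in the closure of the cone spanned by the vertical prime divisors. These divisors have finitely many numerical classes, so the cone is closed. Hence $L$ is numerically effective, a contradiction.

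Therefore $K_Y+tL$ is nef and abundant for all rational $t>8$. By Kawamata's theorem (\cite[Theorem 6.1]{Kaw85}, \cite{Fuj11}), a nef $\Q$-divisor $P$ on $Y$ is semiample if $P-K_Y$ and $2P-K_Y$ are nef and abundant of the same numerical dimension. Taking $P=2(K_Y+tL)$, we find that $K_Y+tL$ is semiample. The curves on which it has degree zero do not depend on $t>8$. We obtain a morphism $\pi\colon Y\to B$ with connected fibres onto a normal surface, and $\Q$-Cartier $\Q$-divisors $K'$ and $L'$ on $B$, such that
$$K_Y\sim_\Q\pi^*K',\qquad L\sim_\Q\pi^*L'.$$
The general fibre has genus one. We also denote by $\pi$ the induced rational map on $X$.

\smallskip
{\em Step 5: proof of (1) and (2).}
Let $a=K'\cdot L'$, which is positive by Step 3. By \eqref{e_G} we have $G\cdot L\equiv0$, so
$$K_X\cdot L\equiv\alpha_*(\beta^*K_Y\cdot L)\equiv aC.$$
This proves (1).

Let $B^\circ\subseteq B$ be the complement of a finite set, chosen so that $B^\circ$ and $Y^\circ=\pi^{-1}(B^\circ)$ are smooth, $\pi$ is flat over $B^\circ$, and $\pi_*\omega_{Y^\circ/B^\circ}$ is invertible. Let $\Lambda$ be a Weil divisor on $B$ representing this sheaf. Let $\Gamma\subseteq B$ be a general member of a very ample linear system. Then $T=\pi^{-1}(\Gamma)$ is a smooth relatively minimal elliptic surface. The divisors $K_Y$ and $T$ come from $B$, so Noether's formula gives
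$$12\,\Lambda\cdot\Gamma=12\,\chi(\OO_T)=c_2(T)=c_2(Y)\cdot\pi^*\Gamma.$$
By linearity and \eqref{e_zero}, we conclude that
\begin{equation}\label{e_hodge}
\Lambda\cdot L'=0.
\end{equation}

Kodaira's canonical bundle formula, which may be checked on the surfaces $T$, gives
$$K_{Y^\circ/B^\circ}\sim\pi^*\Lambda+\sum(m_i-1)F_i ,$$
where the $m_iF_i$ are the multiple fibres over the prime divisors of $B^\circ$. On $Y^\circ$, the saturated relative tangent sheaf has class $-K_{Y^\circ/B^\circ}+R$, where
$$R=\sum_Z\big(\pi^*Z-(\pi^*Z)_{\rm red}\big)\ \ge\ \sum(m_i-1)F_i$$
and $Z$ runs over the prime divisors of $B^\circ$. So this class is the sum of $-\pi^*\Lambda$ and an effective divisor.

A prime divisor of $X$ which does not correspond to a divisor of $Y^\circ$ is either contracted by $X\dashrightarrow Y$ or mapped to a point of $B$. In both cases it is $L$-trivial, by \eqref{e_G} in the first one. We may assume that $W$ has a morphism $\gamma$ to a resolution of $B$, and we let $\widetilde\Lambda$ be the strict transform of $\Lambda$. Then, on $X$,
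$$c_1(T_\pi)\equiv-\alpha_*\gamma^*\widetilde\Lambda+E_1+E_2,$$
where $E_1\ge0$ and the components of $E_2$ are $L$-trivial. If $D$ is nef on $X$, it follows that
$$c_1(T_\pi)\cdot L\cdot D\ge-(\Lambda\cdot L')(D\cdot C).$$
The right-hand side is zero by \eqref{e_hodge}, which proves (2).
\end{proof}

\section{Proofs}

In this section, $f$ is an automorphism of a smooth projective threefold $X$ such that $\lambda=\lambda_1(f)$ is a Salem number of degree $d$. We define $\varphi$, $H$, $V$ and $q$ as in Theorem \ref{precise}, and we write $q(v,w)=v\cdot w\cdot H$. The arguments in the first lemma are well known (cf. \cite{OT14,LB19}).

\begin{lemma}\label{linear}
The following hold.
\begin{enumerate}
\item There are nef classes $D_+,D_-\in V$ with $f^*D_\pm=\lambda^{\pm1}D_\pm$ and $D_\pm^2=0$, such that $\zeta=D_+\cdot D_-$ is non-zero.
\item $\dim V=d$, and no proper subspace of $V$ defined over $\Q$ contains $D_+$ or $D_-$.
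\item The cubic form vanishes on $V$, and $v\cdot\gamma=0$ for every $v\in V$ and every $f$-invariant class $\gamma\in N_1(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The eigenvalues of $f^*$ on $N_1(X)$ are the inverses of those on $N^1(X)$, so they have modulus at least $\lambda^{-1}$. Thus $\lambda^{-2}$ is not one of them, and neither is its conjugate $\lambda^2$. Hence the product of any two $\lambda$-eigenvectors in $N^1(X)$ is zero, and the same holds for $\lambda^{-1}$. By the Hodge index theorem, the $\lambda$-eigenspace is a line. So the characteristic polynomial of $f^*|_V$ is the irreducible polynomial $\varphi$. The smallest rational subspace containing an eigenvector is $f^*$-invariant, so (2) will follow from (1).

Let $\mu\ge\lambda$ be the spectral radius of $(f^{-1})^*$ on $N^1(X)$. By the Perron--Frobenius theorem for cones, there are nef eigenvectors $D_+$ and $D_-$ of $f^*$ with eigenvalues $\lambda$ and $\mu^{-1}$. Let $D'$ be an eigenvector with eigenvalue $\lambda^{-1}$. Since $(\lambda\mu)^{-1}<\lambda^{-1}$, we have $D'\cdot D_-=0$. By the Hodge index theorem, $D'$ and $D_-$ are proportional, so $\mu=\lambda$. The same theorem shows that $D_+\cdot D_-\neq0$. This proves (1).

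No product of three conjugates of $\lambda$ is equal to $1$. Indeed, we may assume after a Galois conjugation that the first factor is $\lambda$. Comparing moduli, another factor is $\lambda^{-1}$, and then the third one is $1$, which is absurd. The cubic form is $f^*$-invariant, so it vanishes on $V$. The last assertion holds because $\varphi(1)\ne0$.
\end{proof}

We put $D=D_++D_-$, and we rescale $D_+$ so that $\zeta\cdot H=1$. Then $D^2=2\zeta$ is $f$-invariant and $q(D)>0$, so $q$ has signature $(1,d-1)$. Let $\mathcal C$ be the component of $\{v\in V\mid q(v)>0\}$ which contains $D$. By Lemma \ref{linear}(2), every $D$-trivial curve is $V$-trivial.

The next argument is close to the one used by Cantat \cite{Can10} for invariant hypersurfaces.

\begin{lemma}\label{null}
Assume that $f$ is primitive and $h^1(\OO_X)=0$. Let $P$ be a prime divisor with $\zeta\cdot P=0$.

Then $P$ is $V$-trivial.
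\end{lemma}
\begin{proof}
Let $\mathcal P$ be the set of prime divisors of $\zeta$-degree zero; it is preserved by $f$. A principal divisor has $\zeta$-degree zero, so if all the poles of a rational function lie in $\mathcal P$, then so do all its zeros. These functions therefore form an $f^*$-invariant subfield $\mathbb K\subseteq\C(X)$. If $\mathbb K$ contained three algebraically independent functions, then the sum of their polar divisors would be a big divisor of $\zeta$-degree zero, which is impossible. Since $f$ is primitive, it follows that $\mathbb K=\C$. As $h^1(\OO_X)=0$, the classes of the elements of $\mathcal P$ are linearly independent. Thus $\mathcal P$ is finite, and $f^n(P)=P$ for some $n>0$.

On a resolution of $P$, the classes $D_+$ and $D_-$ are nef and orthogonal, hence linearly dependent. So $D_+\cdot P$ and $D_-\cdot P$ are linearly dependent in $N_1(X)$. The map $(f^n)^*$ multiplies them by $\lambda^n$ and $\lambda^{-n}$, so one of them is zero. By Lemma \ref{linear}(2), both are. Then $D\cdot H\cdot P=0$, so $P$ is $D$-trivial and hence $V$-trivial.
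\end{proof}

\begin{lemma}\label{round}
We have $v\cdot w=q(v,w)\,\zeta$ for all $v,w\in V$. If $f$ is primitive and $h^1(\OO_X)=0$, then every class in the closure $\overline{\mathcal C}$ is nef.
\end{lemma}
\begin{proof}
By Proposition \ref{open}, every $w\in V$ close to $D$ is nef. If $A\in N^1(X)$ satisfies $A\cdot w^2>0$, then $A+tw$ is big for $t\gg0$ by Lemma \ref{morse}, and therefore
$$A\cdot\zeta=(A+tw)\cdot\zeta>0.$$
It follows that $w^2$ is proportional to $\zeta$, that is, $w^2=q(w)\zeta$. This polynomial identity holds on an open subset of $V$, so it holds on $V$. The first assertion follows.

Now let $v\in\mathcal C$ be nef and let $P$ be a $v$-trivial prime divisor. Then $q(v)\,\zeta\cdot P=v^2\cdot P=0$, so $P$ is $V$-trivial by Lemma \ref{null}. By Proposition \ref{open}, the set of nef classes is open in $\mathcal C$. It is also closed and non-empty, and $\mathcal C$ is connected.
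\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}]
We first reduce to the case $h^1(\OO_X)=0$ and $\chi(\OO_X)>0$, as in \cite{Zha09}. The maximal rationally connected fibration, the Iitaka fibration and the Albanese map are $f$-equivariant, and $f$ is primitive of infinite order. Hence either $X$ is rationally connected, and there is nothing to check, or $\kappa(X)=0$. In the second case the Albanese map is surjective with connected fibres \cite{Kaw81}, so it is constant or birational. If it were birational, then $f$ would induce an automorphism of an abelian threefold with dynamical degree $\lambda$, and this preserves a fibration by \cite[Theorem 2]{OT14}. So $h^1(\OO_X)=0$. Since $h^3(\OO_X)\le 1$, we have $\chi(\OO_X)>0$ unless $h^2(\OO_X)=0$ and $h^3(\OO_X)=1$. In that case a minimal model of $X$ is a Calabi--Yau threefold, which we excluded.

By Lemmas \ref{linear} and \ref{round}, it remains to prove (2). Suppose that it fails. Then there is a divisor $L$ whose class is a non-zero point of $\overline{\mathcal C}$ with $q(L)=0$. By Lemma \ref{round}, $L$ is nef, $L^2\equiv0$ and
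\begin{equation}\label{e_LD}
L\cdot D=q(L,D)\,\zeta,\qquad\text{where } q(L,D)>0.
\end{equation}
The classes $K_X^2$ and $c_2(X)$ are $f$-invariant, so $K_X^2\cdot L=c_2(X)\cdot L=0$ by Lemma \ref{linear}(3). Suppose that $L\equiv E\ge 0$. Since $L\cdot\zeta=0$, the components of $E$ are $V$-trivial by Lemma \ref{null}. Then $L\cdot D\cdot H=0$, which contradicts \eqref{e_LD}. Thus $L$ is not numerically effective.

Let $\pi\colon X\dashrightarrow B$, $C$ and $a$ be as in Proposition \ref{elliptic}. By \eqref{e_LD} we have
\begin{equation}\label{e_slopes}
c_1(T_\pi)\cdot\zeta\ge0,\qquad q(L,D)\,K_X\cdot\zeta=a\,D\cdot C.
\end{equation}
We claim that $K_X\cdot\zeta>0$. Otherwise $D\cdot C=0$. If $A\in N^1(X)$ satisfies $A\cdot\zeta>0$, then $A+tD$ is big for $t\gg0$ by Lemma \ref{morse}, so $A\cdot C>0$ because the curves $C$ cover $X$. Hence $K_X\cdot L\equiv aC$ is a non-zero multiple of $\zeta$. But $\varphi(f^*)$ kills $K_X\cdot L$, whereas $\varphi(f^*)\zeta=\varphi(1)\zeta\ne0$. This proves the claim.

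Let $\F\subseteq T_X$ be the saturation of the sum of the sheaves $T_{\pi\circ f^n}$, for $n\in\mathbb Z$. It is $f$-invariant. Since $\zeta$ is $f$-invariant, each $T_{\pi\circ f^n}$ has non-negative $\zeta$-degree by \eqref{e_slopes}. If $\F$ has rank $s$, then it contains a direct sum of $s$ of these sheaves, and therefore
$$c_1(\F)\cdot\zeta\ge 0.$$
As $c_1(T_X)\cdot\zeta<0$, we have $s\le2$. If $s=1$, then $f$ permutes the fibres of $\pi$, so $f$ is imprimitive.

Thus $s=2$. The Lie bracket defines an $\OO_X$-linear map $\bigwedge^2\F\to T_X/\F$. If it were non-zero, then $-K_X-2c_1(\F)$ would be effective, which is impossible since its $\zeta$-degree is negative. So $\F$ is a foliation. Choose $n$ such that $T_{\pi\circ f^n}\ne T_\pi$, and let $x\in X$ be a general point. The fibres of $\pi\circ f^n$ through the general points of the fibre of $\pi$ through $x$ sweep out an algebraic surface. Both families of curves are tangent to $\F$, so this surface contains the germ at $x$ of the leaf of $\F$. Hence the general leaf of $\F$ is algebraic. The rational first integrals of $\F$ then form an $f^*$-invariant subfield of $\C(X)$ of transcendence degree one. This contradicts the primitivity of $f$.
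\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Meyer's theorem \cite[Chapter IV, \S3.2]{Ser73}, an indefinite rational quadratic form in at least five variables has a non-trivial rational zero. Thus, if $f$ is primitive, Theorem \ref{precise} implies that $d\le 4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cy}]
Let $X$ be birational to a Calabi--Yau threefold. Then $K_X$ is pseudo-effective and $h^1(\OO_X)=0$. The inequality $\chi(\OO_X)>0$ was needed only to apply Proposition \ref{elliptic}, so it is enough to prove that proposition for such an $X$.

In Step 1, the program cannot end with a Mori fibre space. Step 2 does not use the sign of $\chi(\OO_X)$. By (GA) and $h^1(\OO_Y)=0$, the divisor $K_Y+tL$ is semiample for every rational $t\ge 7$. If $K_Y\equiv cL$, then $c\ge0$ and $L$ is numerically effective, so the conclusion of Step 3 holds. The morphism $\pi\colon Y\to B$ of Step 4 is now given by semiampleness, and Step 5 is unchanged.
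\end{proof}

\begin{remark}\label{left}
By Theorem \ref{precise}, if $X$ is as in Theorem \ref{main}, then Question \ref{q_salem} also has a positive answer for $d\in\{2,4\}$ whenever $q$ has a non-trivial rational zero, or some class in $\mathcal C$ is not nef. Our method does not decide the remaining case, and conditions (1) and (2) are not contradictory by themselves. For example, they hold with $d=2$ on $A\times\mathbb P^1$, where $A$ is a simple abelian surface with real multiplication and Picard number two, and $f$ is induced by a unit of infinite order.
\end{remark}

\end{document}
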